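\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\p}{\mathbb{P}}
\newcommand{\e}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\nn}{\boldsymbol{n}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\Leb}{\mathrm{Leb}}

\title{\textbf{The shock structure of the inviscid Burgers equation for general L\'evy initial velocities}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We describe the regular points of the inviscid Burgers equation when the initial velocity is any L\'evy process with finite mean, positive jumps included. Either there is no regular point, and the solution is a locally finite succession of shocks and rarefaction waves, or the closure of the set of regular points is a perfect regenerative set. We give a necessary and sufficient condition for the second case, and determine the Laplace exponent of the set up to absolute constants. We also find an explicit test, which coincides with the test for upward creeping, that decides whether the rarefaction waves cover almost all of the line. Our bounds on the Laplace exponent are stated in terms of an excursion measure for the integrated L\'evy process, obtained by conditioning it to stay non-negative, sending its initial speed to zero and undoing the conditioning.
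\end{abstract}

\noindent{\bf Keywords}: L\'evy processes, Burgers turbulence, excursion measure, regenerative sets, creeping.

\medskip
\noindent{\bf Mathematics subject classification}: 60G51, 60G17, 35Q53.

\section{Introduction}

Let $X=(X_y,y\in\R)$ be a L\'evy process indexed by the real line, with c\`adl\`ag paths, $X_0=0$, Gaussian coefficient $\sigma^2$, L\'evy measure $\Pi$ and $\e|X_1|<\infty$. We consider the inviscid Burgers equation
\[
\partial_tu+u\,\partial_xu=0,\qquad u(\cdot,0)=X .
\]
Fix a time $t>0$ and set
\[
V_y=X_y+\frac yt,\qquad I(y)=\int_0^yV_v\,\ud v,\qquad \mu=\e(V_1).
\]
We assume throughout that $\mu>0$, which holds at all times if $X$ is centred. Then $I(y)\sim\mu y^2/2$ as $|y|\to\infty$, and the Hopf--Cole solution is
\[
u(tx,t)=x-a(x)/t,\qquad x\in\R,
\]
where $a(x)$ is the largest minimiser of $y\mapsto I(y)-xy$. The function $a$ is non-decreasing. Its jumps are the \emph{shocks} and its intervals of constancy are the \emph{rarefaction waves}.

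Let $\cC$ be the closed set on which $I$ touches its convex minorant, and let
\[
\cR=\{y\in\R:\ I(v)\ge I(y)+V_y(v-y)\ \text{for all }v\in\R\}.
\]
The points of $\cR$ are the \emph{regular points}, that is, the initial positions of the particles that move freely up to time $t$. We have $\cR\subset\cC$, and $\cC\setminus\cR$ contains only times of positive jumps.

For Brownian initial velocity, Sinai \cite{Sinai} found that the regular points have Hausdorff dimension $1/2$; see also She, Aurell and Frisch \cite{SAF}. Bertoin \cite{B98} treated all L\'evy processes with no positive jumps by showing that $a$ is then a subordinator; see Carraro and Duchon \cite{CaDu} for the related statistical solutions. With positive jumps $a$ is no longer a subordinator, and the structure of the solution was left open; see the conclusion of \cite{B98} and the introduction of \cite{Simon}. Janicki and Woyczynski \cite{JW} had conjectured that the dimension is $1/\alpha$ for every $\alpha$-stable velocity, and Simon \cite{Simon} disproved this for $\alpha$ close to $1$. The connection with persistence exponents is surveyed in \cite{AS}, and the exponent of the integrated stable process was computed by Profeta and Simon \cite{PS}. Lachi\`eze-Rey \cite{LR} gave conditions under which contact sets of integrated L\'evy processes have Lebesgue measure zero. The model in which the potential, rather than the velocity, is a L\'evy process is a different one; see \cite{Abr}.

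Our purpose is to describe the shock structure with no restriction on the jumps. We show that, although $a$ loses the independence of its increments, the solution still regenerates at regular points. We decide when such points exist, we determine the size of the set that they form, and we decide when the rarefaction waves fill the line.

Our construction of an excursion measure follows the outline by which Pardo, P\'erez and Rivero \cite{PPR}, following Imhof \cite{Imhof} and Chaumont and Doney \cite{CD}, described the excursions away from zero of a spectrally negative L\'evy process. One conditions a process to survive, proves that the conditioned process can be started from the boundary, and then undoes the conditioning to obtain an excursion measure $\nn$. We apply it to the integral of $V$. A regular point has one such excursion on each side, so the quantity that governs $\cR$ is the \emph{square} of the tail of the lifetime under $\nn$.

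Some other ideas are borrowed. The successive trials of Section \ref{sec:proof12} are adapted from the study of points of increase by Burdzy \cite{Burdzy}, Bertoin \cite{B91} and Doney \cite{Doney}, and the use of Harris' inequality in that subject is due to Peres \cite{Peres}. In Section \ref{sec:proof4}, the bound obtained by summing over the position of a minimum is modelled on an argument of Dembo, Ding and Gao \cite{DDG} for iterated partial sums.

Section \ref{sec:prelim} contains notation and the known facts that we use. In Section \ref{sec:cond} we state the condition for the existence of regular points and construct $\nn$. Section \ref{sec:main} states our results on the set $\cR$ and on rarefaction waves. The proofs are in Sections \ref{sec:proof12}, \ref{sec:calc} and \ref{sec:proof4}.

\section{Preliminaries on integrated L\'evy processes}\label{sec:prelim}

Let $\mathbb D$ be the space of c\`adl\`ag real functions on $[0,\infty)$, with the Skorokhod topology. For $y\in\R$ we put $\theta_yV=(V_{y+v}-V_y,v\ge0)$, and we also write $V$ for $\theta_0V$. For fixed $y$, the path $\theta_yV$ and the reversed path $(V_{y-}-V_{(y-v)-},v\ge0)$ are independent copies of $V$, by the duality lemma. Stopping times refer to the usual augmentation $(\mathcal F_y,y\ge0)$ of $\sigma(V_v,-\infty<v\le y)$. The letters $c,C$ denote positive constants, and $f\asymp g$ means $cg\le f\le Cg$.

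The increments of $V$ are ergodic under shifts, and the sets $\cC$ and $\cR$ are stationary. Hence $\cR$ is either a.s.\ empty or a.s.\ unbounded in both directions. We call $x$ a \emph{supporting slope} at $y$ if $I(v)\ge I(y)+x(v-y)$ for all $v$. Such a slope exists if and only if $y\in\cC$, and it satisfies
\begin{equation}\label{slope}
V_{y-}\le x\le V_y .
\end{equation}

For $r\ge0$, $w\in\mathbb D$ and $0<s\le\infty$, define
\[
\zeta_r(w)=\inf\Big\{z>0:\int_0^z(r+w_v)\,\ud v<0\Big\},\qquad
p_r(s)=\p(\zeta_r(V)\ge s),
\]
and write $\zeta=\zeta_0$ and $p_r=p_r(\infty)$. Thus $\zeta_r(\theta_yV)\ge s$ means that $I(v)\ge I(y)+(V_y-r)(v-y)$ for $y\le v\le y+s$. The corresponding condition on the past defines the set
\[
\cB_r=\{y:\ I(v)\ge I(y)-(V_y+r)(y-v)\ \text{for all }v\le y\}.
\]
By duality, $\p(y\in\cB_r)=p_r$. Finally we put
\[
\cR^s=\{y\in\cB_0:\ \zeta(\theta_yV)\ge s\},\qquad D_s=\inf\big(\cR^s\cap[0,\infty)\big),\qquad D=D_\infty ,
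\]
so that $\cR^\infty=\cR$. Since $V$ is right-continuous, $\cB_0$ and $\cR^s$ are closed under decreasing limits.

\begin{lemma}\label{lem:harris}
Let $r\ge0$, $0<s<\infty$ and $b\in\R$. Any two of the events
\[
\{\zeta_r(V)\ge s\},\qquad
\Big\{\int_0^z(r+V_s-V_{s-v})\,\ud v\ge0\ \text{for all }z\in[0,s]\Big\},\qquad
\{V_s\ge b\}
\]
are non-negatively correlated. The first two have probability $p_r(s)$.
\end{lemma}

\begin{proof}
Replace $V_v$ by $V_{s\lfloor nv/s\rfloor/n}$. Then $V_s$ and the minima over $z\in[0,s]$ of the two integrals are non-decreasing functions of $n$ independent increments. They are therefore associated random variables, and association is preserved by convergence in law \cite{EPW}. It remains to let $n\to\infty$. The last claim is the duality lemma.
\end{proof}

\begin{lemma}\label{lem:p}
\begin{itemize}
\item[(i)] We have $p_r>0$ for $r>0$, and $\liminf_{r\downarrow0}p_{2r}/p_r\le2$.
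\item[(ii)] For $r\ge0$, $0<s<\infty$ and $b>0$, we have $p_r\ge p_r(s)\,\p(V_s\ge b)\,p_b$. In particular $p_r(s)\le C_sp_r$, where $C_s$ does not depend on $r$.
\end{itemize}
\end{lemma}

\begin{proof}
Clearly $p_r\ge f(r):=\p(\inf_{v\ge0}V_v\ge-r)$. The strong Markov property at the first passage below $-r$ shows that $f$ is subadditive, and $f(r)\to1$ as $r\to\infty$ because $\mu>0$. Hence $p_r\ge cr$ for $r\le1$, which implies (i). The inequality in (ii) follows from the Markov property at time $s$ and Lemma \ref{lem:harris}. For the last claim take $b=\mu s$.
\end{proof}

By (ii) and Blumenthal's zero-one law, $\zeta(V)=0$ a.s.\ if $p_0=0$, and $\zeta(V)>0$ a.s.\ if $p_0>0$.

We also need the representation of stationary regenerative sets; see Fitzsimmons and Taksar \cite{FT}. Let $\mathcal M$ be a stationary, a.s.\ non-empty, closed subset of $\R$, and let $d=\inf(\mathcal M\cap(0,\infty))$. Suppose that $(\mathcal M-d)\cap[0,\infty)$ is independent of $\mathcal M\cap(-\infty,d]$. Then the former set is distributed as the closed range of a subordinator with finite mean. If this mean is normalised to $1$, the Laplace exponent $\phi$ of the subordinator satisfies
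\begin{equation}\label{stat}
\phi(q)=q\,\e\big(e^{-qd}\big),\qquad q>0 .
\end{equation}
We then say that $\mathcal M$ is \emph{regenerative with Laplace exponent} $\phi$. By Theorem 15 in Chapter III of \cite{B}, its Hausdorff dimension is a.s.\ $\liminf_{q\to\infty}\log\phi(q)/\log q$.

\section{Conditioning the integral to stay non-negative}\label{sec:cond}

Seen from a regular point, the path should look like $V$ conditioned on $\{\zeta=\infty\}$. This event is null when $p_0=0$. We therefore give the integral an initial speed $r>0$ and consider
\[
\p_r^\uparrow=\p\big(V\in\cdot\mid\zeta_r(V)=\infty\big).
\]
Dropping the condition but keeping the normalisation gives the measure $\p/p_r$. Under it, the lifetime $\zeta_r$ has the tail
\[
N_r(s)=p_r(s)/p_r,\qquad s>0 .
\]
Given one approximately regular point, the relative density of another at distance $s$ is roughly $N_r(s)^2$. This suggests the condition
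\begin{equation}\label{test}
\liminf_{r\downarrow0}\int_0^1N_r(s)^2\,\ud s<\infty .
\end{equation}

\begin{theorem}\label{thm1}
\begin{itemize}
\item[(i)] If \eqref{test} holds, then $\cR\ne\emptyset$ a.s.
\item[(ii)] If \eqref{test} fails, then a.s.\ $\cR=\emptyset$, and $\cC$ is a locally finite set of times of positive jumps. The solution is then a locally finite succession of shocks and rarefaction waves.
\end{itemize}
\end{theorem}

Under the same condition, the conditioned process can be started with zero speed.

\begin{theorem}\label{thm2}
Assume \eqref{test}.
\begin{itemize}
\item[(i)] There is a measure $\nn$ on $\mathbb D$, carried by $\{\zeta>0\}$, such that for every $0<s\le\infty$ we have $\nn(\zeta\ge s)<\infty$ and
\[
\nn(F,\ \zeta\ge s)=\lim_{r\downarrow0}\frac1{p_r}\,\e\big(F(V),\ \zeta_r(V)\ge s\big)
\]
for all bounded continuous $F$. In particular, $\p_r^\uparrow$ converges weakly to the probability measure $\p^\uparrow=\nn(\,\cdot\,,\zeta=\infty)$.
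\item[(ii)] The path $\theta_DV$ has law $\p^\uparrow$ and is independent of the pair formed by $D$ and $(V_{v\wedge D},v\in\R)$.
\end{itemize}
\end{theorem}

We call $\nn$ the excursion measure of the integral of $V$. For convenience, its paths are not killed at time $\zeta$.

\section{Regular points and rarefaction waves}\label{sec:main}

We have $a(x)\le D$ for $x<V_D$ and $a(x)\ge D$ for $x>V_D$. So Theorem \ref{thm2} splits the solution into two independent parts at the first regular point. The excursion measure gives the size of the resulting regenerative set, through the function
\[
U(\eta)=\int_0^\eta\nn(\zeta\ge s)^2\,\ud s,\qquad\eta>0 .
\]

\begin{theorem}\label{thm3}
Assume \eqref{test}. Then $U$ is finite and
\begin{equation}\label{hit}
\frac{\eta}{4U(\eta)}\le\p\big(\cR\cap[0,\eta]\ne\emptyset\big)\le\frac{4\eta}{U(\eta)},\qquad\eta>0 .
\end{equation}
The closure of $\cR$ is a regenerative set with no isolated point, and its Laplace exponent satisfies
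\begin{equation}\label{phiU}
\frac1{11}\le\phi(q)\,U(1/q)\le7,\qquad q>0 .
\end{equation}
Consequently, almost surely,
\[
\dim_H\cR=\dim_H\cC=\liminf_{\eta\downarrow0}\frac{\log U(\eta)}{\log\eta}.
\]
\end{theorem}

Thus $\cC$ is either locally finite or uncountable, and \eqref{test} tells which.

We turn to the rarefaction waves. Let $\beta$ be the asymptotic proportion of the line that they leave uncovered. We show in Section \ref{sec:proof4} that $\beta$ is a constant, and that $\beta=0$ if and only if a.s.\ the waves cover almost every point. If there are no positive jumps, then $\beta=1$. Let
\[
\psi(\lambda)=\mu\lambda+\frac{\sigma^2}2\lambda^2+\int_{(-\infty,0)}\big(e^{\lambda x}-1-\lambda x\big)\Pi(\ud x),\qquad\lambda\ge0,
\]
be the Laplace exponent of the spectrally negative process obtained by removing from $V$ its compensated positive jumps. When $V$ has bounded variation, we denote its drift by $\delta$.

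\begin{theorem}\label{thm4}
\begin{itemize}
\item[(i)] If $X$ has bounded variation, then $\beta>0$ if and only if $\delta>0$. If $X$ has unbounded variation, then $\beta>0$ if and only if
\begin{equation}\label{creep}
\int_{(0,1)}\frac{\Pi(\ud x)}{\psi(1/x)}<\infty .
\end{equation}
\item[(ii)] Suppose that $X$ has unbounded variation and satisfies \eqref{creep}. Then \eqref{test} holds, and
\[
p_r^2\asymp\frac1{r\psi(1/r)}\quad(r\to0),\qquad\phi(q)\asymp\psi^{-1}(q)\quad(q\to\infty).
\]
In particular $\dim_H\cR=1/\alpha$ a.s., where $\alpha=2$ if $\sigma^2>0$, and otherwise $\alpha=\inf\{\gamma:\int_{|x|<1}|x|^\gamma\,\Pi(\ud x)<\infty\}$.
\end{itemize}
\end{theorem}

The conditions in (i) are equivalent to those of Millar \cite{Millar} and Vigon \cite{Vigon} for $V$ to creep upwards, although we do not use this. Condition \eqref{creep} always holds when $\sigma^2>0$, so Sinai's value $1/2$ is unaffected by the addition of jumps. It fails for stable processes with positive jumps, so their rarefaction waves cover almost every point.

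Part (ii) also relates $\nn$ to the measure studied in \cite{PPR}. Let $\nn_0$ be the excursion measure away from zero of the process with exponent $\psi$. By Lemma 2(i) of \cite{PPR}, $\nn_0(1-e^{-q\zeta})=\psi'(\psi^{-1}(q))\asymp q/\psi^{-1}(q)$, where $\zeta$ now denotes the length of the excursion. Hence, in case (ii),
\[
\int_0^\eta\nn(\zeta\ge s)^2\,\ud s\asymp\int_0^\eta\nn_0(\zeta\ge s)\,\ud s\qquad(\eta\to0).
\]

We do not have an expression of \eqref{test} in terms of $\Pi$ that covers every L\'evy process. The next result evaluates it in two further cases, in which the answer depends on the time $t$.

\begin{corollary}\label{cor}
\begin{itemize}
\item[(i)] Let $X$ have bounded variation. If $\delta>0$, then $\cR$ has positive Lebesgue measure a.s. If $\delta<0$, then $\cC$ is locally finite a.s.
\item[(ii)] Let $\sigma^2=0$ and $\Pi(\ud x)=\ud x/(\pi x^2)$ on $[-1,1]$. Let $b$ be the mean at time $1$ of the process obtained from $X$ by deleting its jumps of modulus larger than $1$, and put $\rho=\frac12+\frac1\pi\arctan(b+1/t)$. If $\rho\le1/3$, then $\cC$ is locally finite a.s. If $\rho>1/3$, then $\dim_H\cR=(3\rho-1)/(1+\rho)$ a.s.
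\end{itemize}
\end{corollary}

\section{Proof of Theorems \ref{thm1} and \ref{thm2}}\label{sec:proof12}

\subsection{Successive trials}

We first check that limits of approximately regular points are regular.

\begin{lemma}\label{lem:limit}
Suppose $p_0=0$ and let $0<s\le\infty$. Almost surely the following holds. If $y_n\to y$, $r_n\to0$, $y_n\in\cB_{r_n}$ and $\zeta_{r_n}(\theta_{y_n}V)\ge s$, then $V$ is continuous at $y$ and $y\in\cR^s$.
\end{lemma}

\begin{proof}
Along a subsequence, $V_{y_n}$ converges to some $x\in\{V_{y-},V_y\}$. In the limit, $I(v)\ge I(y)+x(v-y)$ for all $v\le y+s$. So it suffices to show that $y$ is not a jump time.

Since $\zeta(V)=0$ a.s., the strong Markov property and stationarity show that a.s.\ $\zeta(\theta_yV)=0$ at every jump time $y$. This excludes $x=V_y$ at a jump time. The same fact for $(-V_{(-y)-},y\in\R)$, which has the law of $V$, excludes $x=V_{y-}$.
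\end{proof}

Let $r>0$, or let $r=0$ if $p_0>0$. In both cases $\zeta_r(V)>0$ a.s.\ and $p_r>0$. Put $T_0'=0$ and
\[
T_i=\inf\big(\cB_0\cap[T'_{i-1},\infty)\big),\qquad T_i'=T_i+\zeta_r(\theta_{T_i}V),\qquad i\ge1,
\]
with $T_i=T_i'=\infty$ if $T'_{i-1}=\infty$. These are stopping times, since $\cB_0$ is progressive. The set $\cB_0$ contains every time at which $V$ equals its past supremum, so it is unbounded above. Hence, when $T'_{i-1}<\infty$, the time $T_i$ is finite and belongs to $\cB_0$.

We call $[T_i,T_i')$ the $i$-th \emph{trial}. Given the past, each trial has infinite length with probability $p_r$, so there are finitely many trials. For $0<s\le\infty$, let $\gamma_{r,s}$ be the starting time of the first trial of length at least $s$.

\begin{lemma}\label{lem:trial}
\begin{itemize}
\item[(i)] With $\gamma=\gamma_{r,s}$, the path $\theta_\gamma V$ has law $\p(V\in\cdot\mid\zeta_r(V)\ge s)$ and is independent of the pair formed by $\gamma$ and $(V_{v\wedge\gamma},v\in\R)$.
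\item[(ii)] We have $\gamma_{r,s}\le D_s$.
\item[(iii)] For every $\eta>0$,
\begin{equation}\label{upper}
\p(D\le\eta)\int_0^\eta N_r(s)^2\,\ud s\le2\eta\,\frac{p_{2r}}{p_r}.
\end{equation}
\end{itemize}
\end{lemma}

\begin{proof}
(i) The event that the first $i-1$ trials are shorter than $s$ belongs to $\mathcal F_{T_i}$. Apply the strong Markov property at $T_i$ and sum over $i$.

(ii) Let $y\in\cR^s\cap[0,\infty)$ and choose $i$ with $T'_{i-1}\le y<T_i'$. Since $y\in\cB_0$, we have $T_i\le y$. Let $\ell$ be the line of slope $V_{T_i}-r$ through $(T_i,I(T_i))$. Then $I\ge\ell$ on $[T_i,y]$. Moreover $V_y\ge V_{T_i}-r$. This is obvious if $y=T_i$, and otherwise it follows from
\[
V_y\ge\frac{I(y)-I(T_i)}{y-T_i}\ge V_{T_i}-r .
\]
On $[y,y+s]$, the function $I$ lies above its tangent at $y$, which lies above $\ell$. So the $i$-th trial has length at least $s$, and $\gamma_{r,s}\le T_i\le y$.

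(iii) Let $K$ be the number of $i$ with $T_i\le\eta$. By (ii) and the strong Markov property,
\begin{equation}\label{K1}
\p(D\le\eta)\le\p(\gamma_{r,\infty}\le\eta)=p_r\,\e(K).
\end{equation}
To bound $\e(K)$, suppose that $T_i\le\eta$, that $0<s\le\eta$, and that the first two events of Lemma \ref{lem:harris} occur for the path $\theta_{T_i}V$. Given $\mathcal F_{T_i}$, they occur together with probability at least $p_r(s)^2$. Put $y=T_i+s$. The first event gives $y\le T_i'$ and $I(y)-I(T_i)\ge(V_{T_i}-r)s$. The second gives
\[
I(v)\ge I(y)-(V_y+r)(y-v),\qquad T_i\le v\le y .
\]
Taking $v=T_i$, we obtain $V_{T_i}\le V_y+2r$. Since $T_i\in\cB_0$, it follows that for $v\le T_i$,
\[
I(v)\ge I(T_i)-V_{T_i}(T_i-v)\ge I(y)-(V_y+2r)(y-v).
\]
Thus $y\in\cB_{2r}\cap[T_i,T_i']$. Distinct trials do not overlap, so
\[
\e(K)\int_0^\eta p_r(s)^2\,\ud s\le\e\,\Leb\big(\cB_{2r}\cap[0,2\eta]\big)=2\eta\,p_{2r}.
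\]
Together with \eqref{K1}, this proves \eqref{upper}.
\end{proof}

\subsection{Proof of Theorem \ref{thm1}}

Fix $\eta>0$. For $r\ge0$ with $p_r>0$, let
\[
M_r=p_r^{-2}\,\Leb\{y\in[0,\eta]:\ y\in\cB_r,\ \zeta_r(\theta_yV)=\infty\}.
\]
Then $\e(M_r)=\eta$. Suppose that $y$ is counted in $M_r$ and that $y'=y+2s>y$ is counted in $M_{r'}$. Keep the backward condition at $y$ and the forward condition at $y'$, and restrict the other two conditions to $[y,y+s]$ and $[y+s,y']$. The four resulting events depend on the increments of $V$ over non-overlapping intervals. Their joint probability is therefore $p_r\,p_r(s)\,p_{r'}(s)\,p_{r'}$. The case $y'<y$ is the same, and integration gives
\begin{equation}\label{second}
\e(M_rM_{r'})\le4\eta\int_0^{\eta}N_r(s)N_{r'}(s)\,\ud s .
\end{equation}

\begin{proof}[Proof of (i)]
If $p_0>0$, then $\p(0\in\cR)=p_0^2>0$ and we are done. Let $p_0=0$. By \eqref{test} and the monotonicity of $N_r$, there is a sequence $r_n\downarrow0$ such that $(N_{r_n})$ is bounded in $L^2[0,\eta]$. By \eqref{second}, after passing to a subsequence, $M_{r_n}$ converges weakly in $L^2(\p)$ to some $M$ with $\e(M)=\eta$.

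On $\{D>\eta\}$ we have $M_{r_n}=0$ for all large $n$, by Lemma \ref{lem:limit} and the compactness of $[0,\eta]$. Hence $M=0$ a.s.\ on this event, and the Cauchy--Schwarz inequality gives
\begin{equation}\label{lower}
\p(D\le\eta)\ge\eta^2/\e(M^2)>0 .
\end{equation}
By ergodicity, $\cR\neq\emptyset$ a.s.
\end{proof}

\begin{proof}[Proof of (ii)]
If $\cR\ne\emptyset$ a.s., then $\p(D\le1)>0$ by stationarity, and \eqref{test} follows from \eqref{upper} and Lemma \ref{lem:p}(i). So if \eqref{test} fails, then $\cR=\emptyset$ a.s., and in particular $p_0=0$. By \eqref{slope}, every point of $\cC$ is then the time of a positive jump.

Suppose that distinct points $y_n\in\cC$ converge to $y$. The jumps $r_n=V_{y_n}-V_{y_n-}$ tend to $0$. By \eqref{slope}, we have $y_n\in\cB_0$ and $\zeta_{r_n}(\theta_{y_n}V)=\infty$. Lemma \ref{lem:limit} gives $y\in\cR$, a contradiction. So $\cC$ is locally finite. The monotone function $a$ takes its values in $\cC$, and is therefore a step function.
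\end{proof}

\subsection{Proof of Theorem \ref{thm2}}

If $p_0>0$, the events $\{\zeta_r\ge s\}$ decrease to $\{\zeta\ge s\}$ as $r\downarrow0$, so (i) holds with $\nn=\p(V\in\cdot)/p_0$. Moreover $\gamma_{0,\infty}\in\cR$, so $\gamma_{0,\infty}=D$ by Lemma \ref{lem:trial}(ii). Part (ii) is then Lemma \ref{lem:trial}(i).

Now let $p_0=0$. By Theorem \ref{thm1}, $D_s\le D<\infty$. We have $0\le\gamma_{r,s}\le D_s$, and by Lemma \ref{lem:limit} every limit point of $\gamma_{r,s}$ as $r\downarrow0$ is a continuity point of $V$ lying in $\cR^s$. Hence, almost surely, $V$ is continuous at $D_s$ and
\begin{equation}\label{conv}
\gamma_{r,s}\to D_s,\qquad\theta_{\gamma_{r,s}}V\to\theta_{D_s}V\ \text{ in }\mathbb D .
\end{equation}

Let $s<\infty$ and $s\le s'\le\infty$. Either $\gamma_{r,s'}=\gamma_{r,s}$ or $\gamma_{r,s'}\ge\gamma_{r,s}+s$. Because of this gap, \eqref{conv} shows that the indicator of $\{\gamma_{r,s'}=\gamma_{r,s}\}$ converges a.s.\ to the indicator of $\{D_{s'}=D_s\}$. The first of these events is $\{\zeta_r(\theta_{\gamma_{r,s}}V)\ge s'\}$ and the second is $\{\zeta(\theta_{D_s}V)\ge s'\}$. By Lemma \ref{lem:trial}(i), for bounded continuous $F$,
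\begin{equation}\label{meander}
\lim_{r\downarrow0}\frac{\e\big(F(V),\ \zeta_r(V)\ge s'\big)}{p_r(s)}
=\e\big(F(\theta_{D_s}V),\ \zeta(\theta_{D_s}V)\ge s'\big).
\end{equation}
Taking $F=1$ and $s'=\infty$, we see that $N_r(s)$ has a limit $N(s)$, which is finite by Lemma \ref{lem:p}(ii).

Let $\nn_s$ be $N(s)$ times the law of $\theta_{D_s}V$. This measure is carried by $\{\zeta\ge s\}$, and \eqref{meander} reads
\[
\nn_s(F,\ \zeta\ge s')=\lim_{r\downarrow0}\frac1{p_r}\,\e\big(F(V),\ \zeta_r(V)\ge s'\big).
\]
The right-hand side does not depend on $s$. So the measures $\nn_s$ are the restrictions to $\{\zeta\ge s\}$ of a single measure $\nn$, which proves (i).

For (ii), apply Lemma \ref{lem:trial}(i), with $\gamma=\gamma_{r,\infty}$, to the product of $F(\theta_\gamma V)$ and a bounded continuous function of $(\gamma,V_{v_1\wedge\gamma},\dots,V_{v_k\wedge\gamma})$. Then let $r\downarrow0$, using \eqref{conv} and the continuity of $V$ at $D$. \qed

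\section{Calculations under the excursion measure}\label{sec:calc}

\begin{proof}[Proof of Theorem \ref{thm3}]
By Theorem \ref{thm2}, $N_r(s)\to N(s)=\nn(\zeta\ge s)$ for every $s$. The probability in \eqref{hit} equals $\p(D\le\eta)$, which is positive. Fatou's lemma, \eqref{upper} and Lemma \ref{lem:p}(i) give $\p(D\le\eta)\,U(\eta)\le4\eta$. In particular $U$ is finite.

For the lower bound, suppose first that $p_0=0$, and take $r_n$ and $M$ as in the proof of Theorem \ref{thm1}(i). The sequence $(N_{r_n})$ is bounded in $L^2[0,\eta]$ and converges pointwise, so it converges weakly to $N$. Taking two weak limits in succession in \eqref{second}, we get
\[
\e(M^2)=\lim_n\lim_k\e(M_{r_n}M_{r_k})
\le4\eta\lim_n\lim_k\int_0^\eta N_{r_n}(s)N_{r_k}(s)\,\ud s=4\eta\,U(\eta).
\]
Now \eqref{lower} gives the lower bound in \eqref{hit}. If $p_0>0$, then $N=N_0$, and the same bound follows by taking $M=M_0$.

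We next prove the regenerative property. Let $y<D$, and suppose that the line of slope $V_y$ through $(y,I(y))$ lies below $I$ on $(-\infty,D]$. Then
\[
V_y\le\frac{I(D)-I(y)}{D-y}\le V_D .
\]
On $[D,\infty)$ this line therefore lies below the tangent at $D$, and hence below $I$. So $\cR\cap(-\infty,D]$ is determined by $D$ and the path stopped at $D$. In the same way, a point $y>D$ is in $\cR$ as soon as its tangent lies below $I$ on $[D,\infty)$. So $(\cR-D)\cap[0,\infty)$ is determined by $\theta_DV$. By Theorem \ref{thm2}(ii), the two sets are independent.

Only countably many points of $\cR$ are isolated on the right. By stationarity, $0$ is a.s.\ not one of them, so $D=\inf(\overline\cR\cap(0,\infty))$ a.s. Thus $\overline\cR$ is regenerative, and $\phi(q)=q\,\e(e^{-qD})$ by \eqref{stat}. Stationarity also gives $\p(k/q\le D\le(k+1)/q)\le\p(D\le1/q)$ for all $k\ge0$. Therefore
\begin{equation}\label{phiD}
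\frac qe\,\p(D\le1/q)\le\phi(q)\le\frac{e\,q}{e-1}\,\p(D\le1/q),
\end{equation}
and \eqref{phiU} follows from \eqref{hit}.

Since $U(0+)=0$, the exponent $\phi$ is unbounded, so the subordinator is strictly increasing. An isolated point of $\overline\cR$ would be the first point of $\overline\cR$ after some rational number. Such a point is a.s.\ a limit of points of $\overline\cR$ from the right, so there is no isolated point. Finally, $\cR\subset\overline\cR\subset\cC$ and $\cC\setminus\cR$ is countable, so the formula for the dimension follows from \eqref{phiU}.
\end{proof}

\section{Proof of Theorem \ref{thm4} and Corollary \ref{cor}}\label{sec:proof4}

\subsection{The mean length of the rarefaction waves}

Consider the stationary random measure $\Lambda(B)=\Leb\{x:a(x)\in B\}$. By \eqref{slope} and the law of large numbers, $a(x)/x\to1/\mu$ as $x\to\infty$. Hence $\Lambda[0,y]/y\to\mu$, and the ergodic theorem shows that $\Lambda$ has intensity $\mu$.

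The atoms of $\Lambda$ correspond to the rarefaction waves. The mass $\Lambda\{y\}$ is the length of the interval of supporting slopes at $y$, so it vanishes unless $y$ is the time of a positive jump. The diffuse part $\Lambda_c$ of $\Lambda$ is carried by the points of $\cR$ at which $V$ is continuous, and $x=V_{a(x)}$ whenever $a(x)$ is such a point. By the ergodic theorem, $\beta$ is a constant and $\Lambda_c$ has intensity $\beta\mu$. In particular, $\beta=0$ if and only if $\Lambda_c=0$ a.s.

Insert a jump of size $j>0$ at a fixed time $y$. For $0\le z\le j$, the slope $V_{y-}+z$ is then supporting at $y$ with probability $p_zp_{j-z}$. The expected mass of the atom at $y$ is thus
\begin{equation}\label{Theta}
\Theta(j)=\int_0^jp_z\,p_{j-z}\,\ud z\ \ge\ \frac j3\,p_{j/3}^2>0 .
\end{equation}
For $0<\eta\le\infty$, let $\Lambda_\eta$ be the measure $\Lambda$ without its atoms at jumps larger than $\eta$. By Mecke's formula for the Poisson measure of jumps (Theorem 4.1 in \cite{LP}), the intensity of $\Lambda_\eta$ is
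\begin{equation}\label{balance}
\mu_\eta=\beta\mu+\int_{(0,\eta]}\Theta(j)\,\Pi(\ud j)\ \le\ \mu .
\end{equation}

\subsection{Two estimates}

For $r>0$, put
\[
A(r)=\mu+\frac{\sigma^2}r+\int_\R|x|\Big(1\wedge\frac{|x|}r\Big)\Pi(\ud x),\qquad\tau(r)=\frac r{A(r)},
\]
and let $A^+(r)$ be the part of the integral that comes from $x>0$. The function $A$ is non-increasing and $rA(r)$ is non-decreasing. So $\tau(r)\le\tau(kr)\le k^2\tau(r)$ for $k\ge1$. Since $\frac13(z\wedge z^2)\le e^{-z}-1+z\le z\wedge z^2$ for $z\ge0$, we have
\begin{equation}\label{Apsi}
\tfrac13\big(A(r)-A^+(r)\big)\le r\psi(1/r)\le A(r)-A^+(r).
\end{equation}
We also note that $\psi(\lambda)/\lambda^2$ is non-increasing. Part (i) of the next lemma is a form of Pruitt's estimate \cite{Pruitt}.

\begin{lemma}\label{lem:scale}
\begin{itemize}
\item[(i)] For $r,s>0$, we have $\p(\sup_{0\le v\le s}|V_v|>r)\le8s/\tau(r)$.
\item[(ii)] Let $X$ have unbounded variation. Then \eqref{creep} holds if and only if $\int_{(0,1)}\tau\,\ud\Pi<\infty$. In that case $A^+(r)=o(A(r))$ and $\tau(r)\asymp1/\psi(1/r)$ as $r\to0$.
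\item[(iii)] Let $X$ have unbounded variation and satisfy \eqref{creep}. For all small $r$, with $s=3/\psi(1/r)$,
\[
\p\big(V_s\ge r,\ V\text{ has no jump larger than $r$ in }[0,s]\big)\ge e^{-6}/8 .
\]
\end{itemize}
\end{lemma}

\begin{proof}
(i) The Gaussian part and the compensated jumps of modulus at most $r$ form a martingale whose variance at time $s$ is at most $srA(r)$. The remainder of $V$ has expected total variation at most $2sA(r)$ on $[0,s]$. Apply Kolmogorov's inequality to the first part and Markov's inequality to the second, both at the level $r/2$.

(ii) By \eqref{Apsi}, $\tau(r)\le1/\psi(1/r)$, which gives one implication. Conversely, suppose that $\int_{(0,1)}\tau\,\ud\Pi<\infty$. Then $\tau(x)\Pi(\ud x)$ is a finite measure on $(0,\infty)$, because $\tau(x)\le x/\mu$. We have
\[
\frac{A^+(r)}{A(r)}=\int_{(0,\infty)}\frac{A(x)\,(1\wedge x/r)}{A(r)}\,\tau(x)\,\Pi(\ud x).
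\]
The fraction under the integral is at most $1$. It tends to $0$ as $r\to0$, since $A(0+)=\infty$. So $A^+=o(A)$. Now \eqref{Apsi} gives $\tau(r)\asymp1/\psi(1/r)$, and hence \eqref{creep}.

(iii) Write $V=W+W^+$, where $W$ has exponent $\psi$ and $W^+$ is the independent compensated sum of positive jumps. Then $\e(e^{W_s/r})=e^3$ and $\e(e^{2W_s/r})\le e^{12}$. By the Paley--Zygmund inequality,
\[
\p(W_s\ge2r)\ge\p\big(e^{W_s/r}\ge e^3/2\big)\ge e^{-6}/4 .
\]
The argument for (i) gives $\p(\sup_{v\le s}|W^+_v|>r/2)\le32sA^+(r)/r$, which tends to $0$ by (ii). If $W_s\ge2r$ and $\sup_{v\le s}|W_v^+|\le r/2$, then the event in the statement occurs.
\end{proof}

\begin{lemma}\label{lem:cover}
Let $r>0$ be such that $s:=\tau(r)/16\le1$. Then
\[
\beta\mu\le16\,r\,p_{6r}^2/s\qquad\text{and}\qquad\p(D\le s)\le48\,p_{6r}^2 .
\]
\end{lemma}

\begin{proof}
Put $S_0=0$ and $S_{i+1}=(S_i+s)\wedge\inf\{v>S_i:|V_v-V_{S_i}|>r\}$. Let $H$ be the number of $i$ such that $S_i\le1$ and $[S_i,S_{i+1})$ meets $\cR$. On each of these intervals $V$ stays within a range of length $2r$, so $\Lambda_c[0,1]\le2rH$. Each of them meets at most three intervals of the form $[ks,(k+1)s]$. Therefore
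\[
\beta\mu\le2r\,\e(H),\qquad\lfloor1/s\rfloor\,\p(D\le s)\le3\,\e(H),
\]
and it is enough to prove that $\e(H)\le8p_{6r}^2/s$.

Let $y\in\cR\cap[S_i,S_{i+1})$, and write $S=S_i$ and $x=V_S$. On $[S,y]$ we have $|V-x|\le r$, and $I$ lies everywhere above its tangent at $y$. It follows that $\zeta_r(\theta_SV)=\infty$, and that
\begin{equation}\label{adm}
I(v)\ge I(S)-(x+r)(S-v)-2rs,\qquad v\le S .
\end{equation}
Let $K$ be the number of $i$ with $S_i\le1$ for which \eqref{adm} holds. This condition is $\mathcal F_{S_i}$-measurable, so $\e(H)\le p_r\,\e(K)$.

Suppose that $i$ is counted in $K$. By Lemma \ref{lem:scale}(i), with conditional probability at least $1/2$ we have $|V-x|\le r$ on the whole of $[S,S+s]$. In that case $S_{i+1}=S+s$. Moreover, for $y\in[S+s/2,S+s]$ and $v\le S$, \eqref{adm} gives
\[
I(v)\ge I(y)-(x+r)(y-v)-2rs\ge I(y)-(x+5r)(y-v).
\]
The inequality between the outer terms also holds for $S\le v\le y$. Since $x\le V_y+r$, we conclude that $[S+s/2,S+s]\subset\cB_{6r}$. These intervals are disjoint for distinct $i$, so
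\[
\frac s4\,\e(K)\le\e\,\Leb\big(\cB_{6r}\cap[0,2]\big)=2p_{6r}.
\]
Thus $\e(H)\le8p_rp_{6r}/s\le8p_{6r}^2/s$.
\end{proof}

\subsection{Proof of Theorem \ref{thm4}}

\begin{proof}[Proof of (i)]
Let $X$ have unbounded variation, and suppose that $\beta>0$. Lemma \ref{lem:cover} gives
\begin{equation}\label{plow}
p_r^2\ge c\,\tau(r)/r\qquad\text{for small }r .
\end{equation}
By \eqref{Theta}, $\Theta(j)\ge c\,\tau(j)$ for small $j$. Then \eqref{balance} implies $\int_{(0,1)}\tau\,\ud\Pi<\infty$, which is equivalent to \eqref{creep} by Lemma \ref{lem:scale}(ii).

Conversely, assume \eqref{creep}. Let $\eta$ be small, $0<r\le\eta$ and $s=3/\psi(1/r)$. Let $G$ be the event in Lemma \ref{lem:scale}(iii). Define
\[
\xi'=\inf\{z\ge0:\ 0\in\cB_z\},\qquad\xi=\inf\{z\ge0:\ \zeta_z(\theta_sV)=\infty\}.
\]
The variables $\xi$, $\xi'$ and the event $G$ are independent, and $\xi,\xi'$ have the distribution function $z\mapsto p_z$. Hence $\e\big((r-\xi-\xi')^+\big)=\Theta(r)$.

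If $\xi'<x<V_s-\xi$, then $I(v)-xv>I(0)$ for $v<0$, and $I(v)-xv>I(s)-xs$ for $v>s$. Thus $a(x)\in[0,s]$. On $G$ we therefore have
\[
\Lambda_\eta[0,s]=\Lambda[0,s]\ge(r-\xi-\xi')^+ .
\]
Taking expectations gives $\p(G)\,\Theta(r)\le s\mu_\eta$. So, with $C_0=24e^6$,
\begin{equation}\label{Thetaup}
\Theta(r)\le\frac{C_0\,\mu_\eta}{\psi(1/r)},\qquad0<r\le\eta .
\end{equation}
In particular $\mu_\eta>0$. Substituting \eqref{Thetaup} in \eqref{balance}, we obtain
\[
\mu_\eta\le\beta\mu+C_0\,\mu_\eta\int_{(0,\eta]}\frac{\Pi(\ud j)}{\psi(1/j)}.
\]
For $\eta$ small enough, the last term is at most $\mu_\eta/2$. Hence $\beta\mu\ge\mu_\eta/2>0$.

Now let $X$ have bounded variation. If $y<y'$ are points of $\cR$ at which $V$ is continuous, then $\Lambda(y,y']=V_{y'}-V_y$. Suppose that $\delta\le0$. Then this quantity is at most the sum of the positive jumps in $(y,y']$. As $\Lambda_c$ is diffuse and carried by such points, it is dominated on every interval by a purely atomic Radon measure. So $\Lambda_c=0$.

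Suppose that $\delta>0$. Since $V_v/v\to\delta$ a.s.\ as $v\downarrow0$, we have $\zeta(V)>0$ a.s., and so $p_0>0$. Then $\p(0\in\cR)=p_0^2$, so $\cR$ has positive Lebesgue measure. The functions $y\mapsto\Lambda(0,y]$ and $V$ are differentiable almost everywhere on $(0,\infty)$, and their derivatives agree at almost every point of $\cR$. Hence the absolutely continuous part of $\Lambda$ has density $\delta$ on $\cR$, and $\beta\mu\ge\delta p_0^2>0$.
\end{proof}

\begin{proof}[Proof of (ii)]
As $\beta>0$, the set $\cR$ is not empty, so \eqref{test} holds by Theorem \ref{thm1}. The estimate of $p_r^2$ follows from \eqref{plow}, \eqref{Theta}, \eqref{Thetaup} and Lemma \ref{lem:scale}(ii).

Let $r$ be small and $s=\tau(r)/16$, so that $1/s\ge\psi(1/r)$. By \eqref{phiD} and Lemma \ref{lem:cover},
\[
\phi\big(\psi(1/r)\big)\le\phi(1/s)\le C\,p_{6r}^2/s\le C/r .
\]
This is the upper bound $\phi\le C\psi^{-1}$.

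For the lower bound, put $r(s)=1/\psi^{-1}(3/s)$. Lemma \ref{lem:p}(ii) with $b=r(s)$ and Lemma \ref{lem:scale}(iii) give, for small $s$,
\[
\nn(\zeta\ge s)^2\le C/p_{r(s)}^2\le C\,r(s)/s .
\]
The function $r(s)/\sqrt s$ is non-decreasing, because $\psi(\lambda)/\lambda^2$ is non-increasing. So $U(\eta)\le Cr(\eta)$ for small $\eta$, and \eqref{phiU} gives $\phi\ge c\,\psi^{-1}$.

The dimension of $\cR$ is thus the reciprocal of $\limsup_{\lambda\to\infty}\log\psi(\lambda)/\log\lambda$. Since $\psi(\lambda)\asymp\lambda A(1/\lambda)$ and $X$ has unbounded variation, this upper limit equals $\alpha$.
\end{proof}

\subsection{Proof of Corollary \ref{cor}}

(i) The case $\delta>0$ was treated above. Let $\delta<0$, and let $J_z$ be the sum of the positive jumps of $V$ in $(0,z]$. If $\zeta_r(V)\ge1$, then
\[
0\le\frac1z\int_0^z(r+V_v)\,\ud v\le r+J_z+\frac{\delta z}2,\qquad0<z\le1 .
\]
The process $J_z+\delta z/2$ has no negative jumps. Its first passage time below $-r$ is therefore a possibly killed subordinator in the variable $r$, and is at least $1$ with probability at most $Cr$. Hence $p_r\le Cr$. On the other hand, $V_v/v\to\delta$ as $v\downarrow0$, so $p_r(r/(2|\delta|))\to1$. The integral in \eqref{test} is thus at least $c/r$ for small $r$, and Theorem \ref{thm1}(ii) applies.

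(ii) Let $V^*$ be a standard Cauchy process with drift $b+1/t$. It is strictly $1$-stable, with $\p(V_1^*>0)=\rho$. Let $p_r^*(s)=\p(\zeta_r(V^*)\ge s)$. Theorem A of \cite{PS} states that the integral of a strictly $\alpha$-stable process with positivity parameter $\rho\in(0,1)$, started from $0$ with a positive speed, stays positive up to a large time $s$ with probability $\asymp s^{-(1-\rho)/(1+\alpha\rho)}$. By scaling,
\[
p_r^*(s)\asymp1\wedge(r/s)^\vartheta,\qquad\vartheta=\frac{1-\rho}{1+\rho}\in(0,1).
\]

Deleting the jumps of modulus larger than $1$ from $V$ or from $V^*$ gives processes with the same law. Let $p_r^\circ(s)$ be the corresponding survival probability. If $\kappa$ is the rate of the jumps deleted from $V$, then conditioning on the time of the first of them gives
\[
e^{-\kappa s}p_r^\circ(s)\le p_r(s)\le p_r^\circ(s)+\kappa\int_0^sp_r^\circ(z)\,\ud z .
\]
The same inequalities hold for $p_r^*$, with another rate. From the first one for $p^*_r$, we get $p_r^\circ(s)\le C(r/s)^\vartheta$ for $s\le1$. The integral terms are then at most $Cs(r/s)^\vartheta$. It follows that, for some $s_0>0$ and all $r,s\le s_0$,
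\[
p_r(s)\asymp p_r^\circ(s)\asymp1\wedge(r/s)^\vartheta .
\]
By Lemma \ref{lem:p}(ii), $p_r\asymp p_r(s_0)$. So $N_r(s)\asymp(r\vee s)^{-\vartheta}$ for $r\le s_0$ and $s\le1$. Hence \eqref{test} holds if and only if $2\vartheta<1$, that is, $\rho>1/3$. In that case $U(\eta)\asymp\eta^{1-2\vartheta}$ for $\eta\le1$, and $1-2\vartheta=(3\rho-1)/(1+\rho)$. We conclude by Theorems \ref{thm1} and \ref{thm3}. \qed

\end{document}
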